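\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Conformal holonomy and Ricci-flat cones]{Conformal holonomy, Ricci-flat cones,
and the limits of the Berger criterion}
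\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare conformal and pseudo-Riemannian holonomy in arbitrary signature, without
assuming irreducibility. The conformal holonomy algebra of every real-analytic conformal
manifold is shown to be the holonomy algebra of a real-analytic Ricci-flat cone, whatever
the parity of the dimension and whether or not the obstruction tensor vanishes. For smooth
structures this holds locally on an open dense subset. It fails globally: we construct a
conformal holonomy algebra that belongs to no real-analytic conformal structure and to no
real-analytic metric. Outside one explicit class of algebras, however, every conformal
holonomy algebra is the holonomy algebra of a smooth metric. We also disprove the converse
of Hammerl's conformal Berger criterion. In every signature $(p,q)$ with $p,q\ge3$ and
$p+q\ge12$ there is an algebra which satisfies the criterion, although a holonomy reduction
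to it forces conformal flatness.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The holonomy problem for a class of geometric structures has two halves. One looks for
restrictions on the holonomy representation of the canonical connection, and one tries to
realize the representations that survive. A connected conformal manifold $(M,c)$ of
signature $(p,q)$ and dimension $n=p+q\ge3$ carries the normal tractor connection. Its
holonomy algebra $\hol(M,c)$, the \emph{conformal holonomy algebra}, is a subalgebra of
$\so(V)$, where $V=\R^{p+1,q+1}$. Throughout, holonomy algebras are considered with their
representations, up to orthogonal conjugacy.

In definite signature the classification goes back to Armstrong \cite{Arm}. Alt, Di Scala
and Leistner \cite{ADL} settled the irreducible Lorentzian case by showing that a reduction
to the irreducible subgroup $\mathrm{SO}(2,1)\subset\mathrm{SO}(3,2)$ forces conformal
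flatness. For real-analytic structures of odd dimension they excluded the proper
irreducible isotropy representations of symmetric spaces, by passing to the Ricci-flat
ambient metric. They also pointed out that all known conformal holonomy groups were
pseudo-Riemannian holonomy groups, that no analogue of Berger's criterion was available,
and that non-analytic structures pose a harder problem.

Much has been learned since. \v{C}ap, Gover, Graham and Hammerl \cite{CGGH} proved that
conformal and ambient holonomy agree for real-analytic structures of odd dimension. Hammerl
\cite{H2} obtained the corresponding local result in even dimensions, provided that the
obstruction tensor vanishes. In \cite{H1} he established the \emph{conformal Berger
criterion}: $\hol(M,c)$ is spanned by the values of Ricci-flat algebraic curvature tensors
which take values in it and annihilate a generic null line. He proved that the criterion is
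also sufficient for irreducible algebras, and for all algebras in definite and Lorentzian
signature. This gives complete lists in those cases, with real-analytic realizations.

Two questions about general representations are left by these results. Is every conformal
holonomy algebra a pseudo-Riemannian holonomy algebra? And is the conformal Berger
criterion always sufficient?

By a \emph{cone} we mean a pseudo-Riemannian manifold with a vector field $T$ such that
$\nabla T=\mathrm{Id}$. Our first result removes the hypothesis on the dimension made in
\cite{ADL,CGGH} and the hypothesis on the obstruction tensor made in \cite{H2}.

\begin{theo}\label{T1}
Let $(M,c)$ be a connected conformal manifold of signature $(p,q)$, with $p+q\ge3$.
\begin{enumerate}
\item[(a)] If $(M,c)$ is real-analytic, then $\hol(M,c)$ is the holonomy algebra of a
real-analytic Ricci-flat cone of signature $(p+1,q+1)$.
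\item[(b)] If $(M,c)$ is smooth, then each point of an open dense subset has a
neighbourhood whose conformal holonomy algebra is the holonomy algebra of such a cone. In
particular, $\hol(M,c)$ is spanned by holonomy algebras of real-analytic Ricci-flat cones.
\end{enumerate}
\end{theo}

Where $T$ is not null, a Ricci-flat cone is locally the metric cone over an Einstein metric
of non-zero scalar curvature. The conformal holonomy of that Einstein metric is the
holonomy of the cone with a trivial line added \cite{Arm,Lei}. Hence we have

\begin{cor}\label{C1}
Up to trivial summands, the conformal holonomy representations of real-analytic conformal
manifolds are exactly the holonomy representations of real-analytic Ricci-flat cones. Each
of them is the conformal holonomy of an Einstein metric.
\end{cor}

The answer to the second question is negative. We obtain a flatness theorem of the same
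form as the one in \cite{ADL}, for an algebra that the criterion does not exclude.

\begin{theo}\label{T2}
Let $p,q\ge3$ and $p+q\ge12$. There is a two-step nilpotent subalgebra
$\h\subset\so(p+1,q+1)$ of dimension $15$ which satisfies the conformal Berger criterion,
and such that every smooth conformal manifold with $\hol(M,c)\subset\h$ is locally
conformally flat.
\end{theo}

In all the classifications mentioned above, smooth and real-analytic structures lead to
the same list. This is not so in general, and the passage to small neighbourhoods in
Theorem~\ref{T1}(b) cannot be avoided.

\begin{theo}\label{T3}
For $p\ge36$ and $q\ge23$ there is a smooth connected conformal manifold of signature
$(p,q)$ whose conformal holonomy algebra is not the holonomy algebra of any real-analytic
pseudo-Riemannian metric, nor that of any real-analytic conformal structure.
\end{theo}

We have not tried to make the dimension small. The example comes from a smooth Ricci-flat
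metric, so the proof also shows that smooth and real-analytic pseudo-Riemannian holonomy
differ.

It remains to ask whether a smooth metric with the given holonomy exists. Call
$\h\subset\so(V)$ \emph{exceptional} if it preserves totally null subspaces $L_0\subset L$,
with $\dim L_0\le1$, such that its image in $\mathfrak{gl}(L/L_0)$ contains
$\mathfrak{sl}(k,\K)$ or $\mathfrak{sp}(k,\K)$ in the standard representation
$L/L_0=\K^k$, where $k\ge2$ and $\K=\R$ or $\C$. For example, no solvable algebra is
exceptional.

\begin{theo}\label{T4}
Let $(M,c)$ be a smooth connected conformal manifold of signature $(p,q)$, with
$p+q\ge3$. If $\hol(M,c)$ is not exceptional, then it is the holonomy algebra of a smooth
metric of signature $(p+1,q+1)$.
\end{theo}

Two points remain open. We do not know whether Theorem~\ref{T4} holds for all exceptional
algebras of non-analytic structures. We also do not know whether the criterion is
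sufficient when $\min(p,q)=2$, or when $p,q\ge3$ and $p+q\le11$.

The proof of Theorem~\ref{T1}(a) follows the scheme of \cite{H2}, which combines a
Yang--Mills recursion, the curvature completion theorem of \cite{H1} and a divergence
equation. What we add is that the scheme survives the logarithmic terms caused by the
obstruction tensor. The metrics used for Theorem~\ref{T3} place a prescribed connection on
the screen bundle of a parallel null distribution, an idea found in Galaev's note
\cite{G1}. For metrics, Berger algebras that are not holonomy algebras appear in
\cite{G2}. The extension behind Theorem~\ref{T4} is modelled on the explicit ambient
metrics of Einstein products \cite{GL} and of Walker metrics \cite{ALLN}. A technical
companion with further results is announced in \cite{H1}; we have not seen it.

\section{Tractors, cones and curvature tensors}\label{S2}

We identify $\Lambda^2V$ with $\so(V)$ by $(a\wedge b)v=\la a,v\ra b-\la b,v\ra a$. Passing
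to the universal cover does not change holonomy algebras, so we may take $M$ simply
connected. A subspace invariant under the holonomy, and the parallel bundle it defines,
are denoted by the same letter. For real-analytic connections the holonomy algebra does
not change on restriction to a connected open subset \cite[II.10]{KN}.

\subsection{The normal tractor connection}\label{S21}
A metric $g\in c$ with Schouten tensor $\mathsf P$ splits the tractor bundle $\T$ into null
sections $X,Y$ with $\la X,Y\ra=1$ and a copy of $TM$ with frame $Z_i$. Coupled with the
Levi-Civita connection, the tractor connection is \cite{BEG}
\begin{equation}\label{trac}
\nabla_iX=Z_i,\qquad \nabla_iZ_j=-\mathsf P_{ij}X-g_{ij}Y,\qquad
\nabla_iY=\mathsf P_i{}^jZ_j .
\end{equation}
It is characterized among metric connections on bundles of rank $n+2$ as follows
\cite{CG}. There is a null section $X$ for which $\nabla X$ induces an isomorphism
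$TM\to X^\perp/\R X$; the curvature $F$ satisfies $FX=0$; and the tensor induced by $F$ on
$X^\perp/\R X$ has zero Ricci contraction.

On the $\R_+$-bundle $\wh M\to M$ of scales, $X$ is a canonical section of the pulled back
bundle, and $\theta=\nabla X$ is an isomorphism $T\wh M\to X^\perp$. Thus, in a frame
obtained by radial parallel transport from a point, $X$ is a diffeomorphism from a
neighbourhood of that point onto an open subset of the null cone of $V$. In particular, a
holonomy invariant condition that holds on an open dense subset of the null cone is
satisfied by $X$ on an open dense subset of $\wh M$.

\subsection{Cones}\label{S22}
Suppose that a vector bundle with metric connection $\nabla$ and curvature $F$ has a section
$T$ such that $FT=0$ and $\nabla T$ is an isomorphism from the tangent bundle. Then
$\nabla T$ identifies $\nabla$ with a torsion-free connection. So $\la\nabla T,\nabla T\ra$
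is a cone metric with Levi-Civita connection $\nabla$. If a cone is Ricci-flat, the
quotient of $\{\la T,T\ra=0,\ T\neq0\}$ by the flow of $T$ is, at least locally, a conformal
manifold, and $\nabla$ induces its normal tractor connection \cite{CG}.

\subsection{Curvature completion}
Let $\Rc(\h)$ be the space of algebraic curvature tensors on $V$ with values in $\h$, and
$\Rc_0(\h)$ the subspace of Ricci-flat ones. By pair symmetry, $\Rc(\h)\subset S^2\h$, and
\begin{equation}\label{LL}
R(L,L^\perp)=0\quad\text{for $R\in\Rc(\h)$ and every $\h$-invariant subspace $L$.}
\end{equation}
Likewise $R(v,\cdot)=0$ if and only if the values of $R$ annihilate $v$.

\begin{theo}[Hammerl {\cite[Theorem A and Lemma 2.2]{H1}}]\label{TH}
Let $\h\subset\so(V)$ be a subalgebra. There is an open dense set of null vectors $X$,
invariant under scaling and under the normalizer of $\h$, with the following properties.
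\begin{enumerate}
\item[(i)] The space $D=\{d\in X^\perp/\R X: X\wedge d\in\h\}$ has constant dimension, and
it is totally null unless $\h=\so(V)$.
\item[(ii)] If $R\in\Rc_0(\so(V))$ maps $X\wedge V+\Lambda^2X^\perp$ into $\h$, then $R$
differs from an element of $\Rc_0(\h)$ by $\sigma^{ij}(X\wedge Z_i)\otimes(X\wedge Z_j)$,
where $\sigma$ is symmetric and trace-free and $Z_i$ is a basis of $X^\perp/\R X$.
\end{enumerate}
\end{theo}

The isotropy of $D$ goes back to \cite{LL}. As shown in \cite{H1}, it follows that for
$\h=\hol(M,c)$, at each point of an open dense subset of $\wh M$,
\begin{equation}\label{compl}
F=R(\theta,\theta)\quad\text{for some $R\in\Rc_0(\h)$ with $R(X,\cdot)=0$.}
\end{equation}
For $n\ne4$ this also follows from \cite{CGGH}. By the Ambrose--Singer theorem and
continuity, the parallel translates of the values of these $R$ span $\h$.

\section{Ambient metrics with logarithmic terms}

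\subsection{The ambient expansion}
We use the following existence result.

\begin{theo}[Fefferman \& Graham {\cite[Theorem 3.10]{FG}}, Kichenassamy
\cite{Kic}]\label{TFG}
Let $g$ be a real-analytic metric in dimension $n=2m\ge4$. There is a one-form $\eta$,
determined by $g$, such that for each real-analytic trace-free symmetric tensor $S$ with
$\dv S=\eta$ there is, locally, a convergent series
\[
G=g+2\rho\mathsf P+\sum_{j\ge2}\ \sum_{0\le k\le j/m}g_{jk}\,\rho^j\log^k\rho
\]
in which $g_{m0}$ has trace-free part $S$, and for which
$\wt g=2\rho\,dt^2+2t\,dt\,d\rho+t^2G$ is Ricci-flat for small $\rho>0$. Apart from the
trace-free part of $g_{m0}$, the coefficients with $j\le m$ do not depend on $S$.
\end{theo}

Such tensors $S$ exist locally by the Cauchy--Kovalevskaya theorem. The metric $\wt g$ is a
real-analytic cone with $T=t\partial_t$. Write $X=\partial_t$, $Z_i=\partial_i$,
$Y=\partial_\rho$, and let a prime denote $\partial_\rho$. At $t=1$ we have
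$\wt\nabla_iX=Z_i$ and
\begin{equation}\label{chr}
\wt\nabla_iY=\tfrac12G^{ab}G'_{ia}Z_b,\qquad
\wt\nabla_iZ_j=\Gamma(G)_{ij}^kZ_k-\tfrac12G'_{ij}X+(\rho G'_{ij}-G_{ij})Y .
\end{equation}
As $\rho\to0$ this tends to \eqref{trac}. We identify the ambient tangent spaces with the
fibres of $\T$ by parallel transport along the $t$-lines and $\rho$-lines. Since the
curvature annihilates $T$, we get
\[
\wt\nabla=\nabla+A,\qquad A=\sum_{j\ge1}\rho^jA_j(\log\rho).
\]
Here $A_j$ is a polynomial whose coefficients are $\so(\T)$-valued one-forms on $M$. The
series converges. Indeed, convergent series $\sum_{k\le j}c_{jk}(x)\rho^j\log^k\rho$ are
preserved by products and by integration in $\rho$, and hence by the Picard iteration that
gives the parallel transport.

\begin{lem}\label{L1}
Let $\h=\hol(M,c)$. Modulo $\h$, the $A_j$ with $j<m-1$ vanish, and $A_{m-1}$ equals a
one-form $a$ with values in $\so(\T)/\h$ that does not depend on $\log\rho$. Moreover:
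\begin{enumerate}
\item[(i)] $\nabla^ia_i=0$;
\item[(ii)] if $a=0$, then $\wt g$ has holonomy algebra $\h$ on $\{\rho>0\}$;
\item[(iii)] where $X$ is as in Theorem~\ref{TH}, $a_i=X\wedge B_i{}^jZ_j \bmod \h$ for a
trace-free symmetric tensor $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The connection of a Ricci-flat metric satisfies the Yang--Mills equation. Let $F^\rho$ be
the curvature of $\nabla+A(\rho)$ on $M$, and let $\mathsf D_i$ be the derivative along the
$i$-th coordinate given by this connection. Put $v=|\det G|^{1/2}$ and
$H^i=vG^{ij}A'_j$. Since
\[
\wt g^{\,t\rho}=t^{-1},\qquad \wt g^{\,\rho\rho}=-2\rho t^{-2},\qquad
\wt g^{\,ij}=t^{-2}G^{ij},
\]
and the volume density is $t^{n+1}v$, the Yang--Mills equation gives (cf.\
\cite[Proposition 2.1]{H2})
\begin{equation}\label{YM}
(n-4-2\rho\partial_\rho)H^i=-\mathsf D_j\big(vG^{ja}G^{ib}F^\rho_{ab}\big),\qquad
\mathsf D_iH^i=0 .
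\end{equation}
Suppose that $A_1,\dots,A_{j-1}$ have values in $\h$. Then so do the terms of order
$\rho^{j-1}$ on the right of the first equation. With $L=\log\rho$ we obtain
\[
(m-1-j-\partial_L)(j+\partial_L)A_j\equiv0\mod\h .
\]
On polynomials in $L$ this operator is injective if $j\ne m-1$. If $j=m-1$, its kernel
consists of the constants. This proves the first assertion. The terms of order
$\rho^{m-2}$ in the second equation of \eqref{YM} give (i).

If $a=0$, the induction continues for all $j$. So $A$ has values in $\h$, and the holonomy
algebra $\wt\h$ of $\wt g$ lies in $\h$. In our identification the bundle $\wt\h$ does not
depend on $\rho$. It is parallel for $\nabla+A(\rho)$ and contains the values of $F^\rho$.
Letting $\rho\to0$, we see that it is parallel for $\nabla$ and contains the values of $F$.
Thus $\h\subset\wt\h$, which proves (ii).

For (iii), view the curvature of $\wt g$ at $t=1$ as a family $\wt R(\rho)$ of Ricci-flat
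algebraic curvature tensors on $\T$. Then
$\wt R(\wt\theta,\wt\theta)=d\rho\wedge A'+F^\rho$, where $\wt\theta=\wt\nabla T$ tends to
$X\,dt+Z_i\,dx^i+Y\,d\rho$. Modulo $\h$, the right-hand side is
$(m-1)\rho^{m-2}d\rho\wedge a$ plus terms of higher order in $\rho$. Let $R$ be the
coefficient of $\rho^{m-2}\log^0\rho$ in $\wt R$. It is a Ricci-flat algebraic curvature
tensor, it maps $X\wedge V+\Lambda^2X^\perp$ into $\h$, and $R(Y,Z_i)\equiv(m-1)a_i$. Now
apply Theorem~\ref{TH}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{T1}(a)}
For odd $n$ this is \cite[Corollary 1.2]{CGGH}, so let $n=2m$. We may shrink $M$ freely,
and so assume that $X$ is everywhere as in Theorem~\ref{TH}. By Lemma~\ref{L1}(ii) it is
enough to find $S$ with $a=0$. This is automatic if $\h=\so(V)$. Otherwise $D$ is a totally
null real-analytic subbundle of $TM$.

Start with any admissible $S$. The tensor $B$ in Lemma~\ref{L1}(iii) solves a linear system
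whose kernel $S^2D$ has constant rank, so it can be chosen real-analytic. For each
trace-free symmetric tensor $C$, \eqref{trac} gives
\begin{equation}\label{div}
\nabla^i\big(X\wedge C_i{}^jZ_j\big)=X\wedge(\dv C)^jZ_j .
\end{equation}
By Lemma~\ref{L1}(i), $\dv B$ is therefore a section of $D$. If $C$ is a section of $S^2D$,
then $C$ is trace-free and $X\wedge C_i{}^jZ_j$ has values in the parallel bundle $\h$. So
$\dv C$ is a section of $D$ as well.

We claim that $\dv C=\dv B$ has a local real-analytic solution $C$ in $S^2D$. If $D=0$
there is nothing to show. Otherwise choose a coordinate $x^1$ and a section $d$ of $D$ with
$dx^1(d)=1$, and try $C=d\otimes u+u\otimes d$ with $u$ in $D$. This is a determined system
for $u$. Its symbol in the direction $dx^1$ is the invertible map $u\mapsto u+dx^1(u)d$, so
the Cauchy--Kovalevskaya theorem applies.

Now $\sigma=\frac2m(C-B)$ is trace-free and divergence-free, so $S+\sigma$ is admissible.
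Replacing $S$ by $S+\sigma$ changes $G$, and the parallel transport in $\rho$, only from
order $\rho^m$ on. By \eqref{chr} it therefore adds $\frac m2X\wedge\sigma_i{}^jZ_j$ to
$A_{m-1}$. The new $a$ is the class of $X\wedge C_i{}^jZ_j$, which is zero. \qed

\subsection{Proof of Theorem \ref{T1}(b)}
We need a standard consequence of differential algebra; see \cite[Chapters VIII,
IX]{Ritt} for the results used in the proof.

\begin{lem}\label{L2}
Let $u$ be a smooth solution, on an open set $U\subset\R^n$, of a system of polynomial
partial differential equations with constant real coefficients. Then there is $x_0\in U$
such that, for each $k$, some real-analytic solution near $x_0$ has the same $k$-jet at
$x_0$ as $u$.
\end{lem}

\begin{proof}
For non-empty open $U'\subset U$, the differential polynomials vanishing on $u|_{U'}$ form
a radical differential ideal $I(U')$. By the Ritt--Raudenbush theorem we can choose $U'$ so
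that $I=I(U')$ is maximal among these ideals. Then $I$ does not grow when $U'$ shrinks, and
hence it is prime. Take a characteristic set of $I$ for the degree-lexicographic ranking.
The product of its initials and separants is not in $I$, so it is non-zero on the jet of
$u$ at some $x_0\in U'$.

Solving for the leaders near this jet gives a passive orthonomic real-analytic system. Let
$k$ be at least its order. Prescribe the parametric derivatives at $x_0$ to be those of $u$
up to order $k$, and zero beyond. Riquier's theorem gives a real-analytic solution with
these data, and this solution annihilates $I$. Since the ranking respects the order of
derivatives, its $k$-jet is that of $u$.
\end{proof}

The dimension of the infinitesimal holonomy algebra of $(M,c)$ is lower semicontinuous,
and hence locally constant on an open dense set. On a small ball $U$ in this set, the
infinitesimal holonomy algebra at each point is the holonomy algebra $\h$ of $U$
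\cite[II.10]{KN}. In a suitable frame over $U$, the tractor connection is an $\h$-valued
one-form $\omega$, and $X$ is a $V$-valued function. After clearing denominators, the
conditions in Section~\ref{S21} are polynomial differential equations for $(\omega,X)$,
together with an open condition on the $1$-jet.

Lemma~\ref{L2} now gives a real-analytic conformal structure whose holonomy algebra lies in
$\h$. For large $k$ its curvature derivatives at $x_0$ span $\h$, so equality holds, and
part (a) applies. The last assertion of (b) follows from the Ambrose--Singer theorem and
continuity. \qed

\section{A flatness theorem beyond the Berger criterion}

\subsection{The algebra}
Write $V=N\oplus E\oplus N^*$, where $N$ and $N^*$ are dual totally null subspaces of
dimension $4$ and $E$ is their orthogonal complement. Then $E$ has signature $(p-3,q-3)$
and dimension at least $6$. Choose orthogonal vectors $e_1,\dots,e_6\in E$ with
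$\la e_i,e_i\ra=\varepsilon_i=\pm1$, a basis $a,a',b,b'$ of $N$, and distinct real numbers
$\lambda_1,\dots,\lambda_6$. Put
\[
a_i=a+\lambda_ia',\qquad b_i=b+\lambda_ib',\qquad
\h=\spn\{a_i\wedge e_i,\ b_i\wedge e_i,\ a_i\wedge b_i:\ 1\le i\le6\}.
\]
The $a_i\wedge b_i$ span a central subspace $\Phi$ of dimension $3$, and
$[a_i\wedge e_i,b_i\wedge e_i]=\varepsilon_ia_i\wedge b_i$. All other brackets of these
generators vanish. So $\h$ is two-step nilpotent of dimension $15$, and it annihilates $N$.

For $X\in V$ let $u,u',v,v',u_i,v_i,z_i$ be the scalar products of $X$ with
$a,a',b,b',a_i,b_i,e_i$. Call $X$ \emph{generic} if $uv'\ne u'v$ and all $v_i\ne0$. This
condition is invariant under $\h$. For generic $X$ set
\[
\ell_i=v_ia_i-u_ib_i,\qquad w_i=e_i-\frac{z_i}{v_i}b_i,\qquad
B_i=\ell_i\wedge w_i=\ell_i\wedge e_i-z_i\,a_i\wedge b_i\in\h .
\]

\begin{lem}\label{L3}
For generic $X$, the elements of $\Rc_0(\h)$ that annihilate $X$ are the multiples of
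\[
R_X=\sum_{i=1}^6c_i\,B_i\otimes B_i,\qquad
c_i=\varepsilon_i\prod_{j\ne i}(\lambda_i-\lambda_j)^{-1}.
\]
\end{lem}

\begin{proof}
We have $\ell_i=\ell^0+\lambda_i\ell^1+\lambda_i^2\ell^2$, where
\[
\ell^0=va-ub,\qquad \ell^1=v'a-u'b+va'-ub',\qquad \ell^2=v'a'-u'b'.
\]
These three vectors are linearly independent because $uv'\ne u'v$. Since
$(a_i\wedge b_i)X=-\ell_i$, no non-zero element of $\Phi$ annihilates $X$. Each $B_i$
annihilates $X$. If $\sum\nu_i\wedge e_i+\varphi$ annihilates $X$, with
$\nu_i\in\spn(a_i,b_i)$ and $\varphi\in\Phi$, then $\la\nu_i,X\ra=0$, so that
$\nu_i\in\R\ell_i$. Hence the $B_i$ form a basis of the stabilizer of $X$ in $\h$.

A curvature tensor annihilating $X$ is thus of the form $\sum s_{ij}B_i\otimes B_j$ with $s$
symmetric. The Bianchi identity says that $\sum s_{ij}B_i\wedge B_j=0$ in $\Lambda^4V$. For
$i\neq j$ the component containing $e_i\wedge e_j$ is a non-zero multiple of
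$s_{ij}\,\ell_i\wedge\ell_j\wedge e_i\wedge e_j$, so $s_{ij}=0$. The diagonal terms satisfy
the Bianchi identity because each $B_i$ is decomposable.

The Ricci tensor of $B_i\otimes B_i$ is $B_i^2=-\varepsilon_i\,\ell_i\otimes\ell_i$. So
Ricci-flatness means that $\sum_i\varepsilon_is_{ii}\lambda_i^k=0$ for $k=0,\dots,4$. The
solutions of this Vandermonde system are the multiples of $(c_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
All $c_i$ are non-zero, so the values of $R_X$ span the same space as the $B_i$. As $X$
ranges over any non-empty open set of generic null vectors, $(u_i,v_i,z_i)$ ranges over an
open subset of $\R^3$. Since
\[
B_i=v_i\,a_i\wedge e_i-u_i\,b_i\wedge e_i-z_i\,a_i\wedge b_i ,
\]
these values span $\h$. Thus $\h$ satisfies the conformal Berger criterion, whichever open
dense set of null lines is regarded as generic.

Now suppose that $\hol(M,c)\subset\h$. Work on $\wh M$ in a local frame in which the
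connection form has values in $\h$. Then $a_i$ and $b_i$ are parallel, and
$\nabla e_i=\psi_ia_i+\chi_ib_i$ for one-forms $\psi_i,\chi_i$. On the open dense set where
$X$ is generic, \eqref{compl} and Lemma~\ref{L3} give $F=fR_X(\theta,\theta)$ with a smooth
function $f$. Put
\[
t_i=\frac{u_i}{v_i},\qquad
\beta_i=\frac{\la w_i,\theta\ra}{v_i}=d\Big(\frac{z_i}{v_i}\Big)-t_i\psi_i-\chi_i .
\]
Then $\la\ell_i,\theta\ra=v_i^2dt_i$. From $Fe_i=d\psi_i\,a_i+d\chi_i\,b_i$ and
$B_je_i=-\delta_{ij}\varepsilon_i\ell_i$ we obtain
\[
d\psi_i=-\varepsilon_ic_i\,fv_i^4\,dt_i\wedge\beta_i,\qquad t_i\,d\psi_i+d\chi_i=0 .
\]
The second equation gives $d\beta_i=-dt_i\wedge\psi_i$, so $dt_i\wedge\beta_i$ is closed.
Differentiating the first equation, we find that
\[
d(fv_i^4)\in\spn(dt_i,\beta_i)\qquad\text{for all }i.
\]
Where $f\ne0$, it follows that $d(v_1/v_2)\in\spn(dt_1,dt_2,\beta_1,\beta_2)$.

On the other hand, $\theta$ is an isomorphism onto $X^\perp$ and $X\notin N\oplus E$. So
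the scalar products of $\theta$ with $a_1,b_1,a_2,b_2,e_1,e_2$ are linearly independent
one-forms. Equivalently, $dt_1,dt_2,dv_1,dv_2,\beta_1,\beta_2$ are linearly independent.
This is a contradiction. Hence $f=0$, and $F=0$ by continuity. \qed

\begin{rem}
The statement is unaffected by adding a trivial line to $E$. By the observation before
Corollary~\ref{C1}, every Ricci-flat cone with holonomy in $\h$ is therefore flat. So the
restriction given by Theorem~\ref{T1}(b) does exclude $\h$.
\end{rem}

\section{A conformal holonomy algebra without analytic realization}

The idea is to build two curvature components, each of which can be switched on and off,
but whose product has to vanish at every point.

\subsection{The algebra}
Let $\kk$ be the Heisenberg algebra with basis $K_1$, $K_2$, $K_3=[K_1,K_2]$. It acts
faithfully on $W_0=\R^{3,2}$ by $K_i=\nu_i\wedge e_0$ for $i=1,2$, where $\nu_1,\nu_2$ span
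a totally null plane and $e_0$ is a unit vector orthogonal to it. For $i=1,2$ let $W_i$ be a
Euclidean plane on which $K_i$ acts as the standard complex structure and the other two
basis elements act trivially.

Let $\Y_1,\Y_2$ be oriented Euclidean $3$-spaces with orthonormal bases $f_a$ and $f'_b$.
Put $\Y=\Y_1\oplus\Y_2$ and $N=\Y^*$, and define
\[
E=(\Y_1\otimes\Y_2\otimes W_0)\oplus W_1\oplus W_2\oplus E_0,\qquad V=N\oplus E\oplus\Y .
\]
Here $N$ and $\Y$ are totally null in $V$ and dually paired, and $\kk$ acts on $E$ through
the $W_i$. The trivial summand $E_0$ has signature $(p-36,q-23)$, so that $V$ has signature
$(p+1,q+1)$.

Identify $N\wedge E$ with $\mathrm{Hom}(\Y,E)$. Let $U$ consist of the maps
$u=(u_0,u_1,u_2,0)$ such that
\begin{equation}\label{U}
u_1(\Y_2)=0,\quad u_2(\Y_1)=0,\quad
\sum_a\iota_{f_a}u_0(f_a)=0,\quad \sum_b\iota_{f'_b}u_0(f'_b)=0 ,
\end{equation}
where $\iota$ denotes contraction with the factor $\Y_1$ or $\Y_2$. This space is
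$\kk$-invariant. Hence
\[
\g=\kk\ltimes(U\oplus\Lambda^2N)\subset\so(V)
\]
is a subalgebra. It annihilates $N$, and its action on $N^\perp/N=E$ is the projection
$\pi\colon\g\to\kk$.

\begin{prop}\label{P1}
If a real-analytic metric has holonomy algebra $\h\subset\g$, then $\pi(\h)\ne\kk$.
\end{prop}

\begin{proof}
Let $R\in\Rc(\g)$ and $\bar R=\pi\circ R$. We have $R(N,\cdot)=0$. For $v\in V$ and
$e,e',e''\in E$, pair symmetry and the Bianchi identity show that the cyclic sum of
$\la\bar R(e,v)e',e''\ra$ vanishes. Now $E$ is an orthogonal sum of invariant subspaces,
nine of which are copies of $W_0$. If $e$ lies in one summand, the cyclic identity shows
that $\bar R(e,v)$ acts trivially on all the others, and one of these is faithful. So
$\bar R(E,\cdot)=0$, that is, $\bar R\in\Lambda^2\Y^*\otimes\kk$.

Let $u^{e,y}\in U$ be the $U$-component of $R(e,y)$. The Bianchi identity for $y,y'\in\Y$
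and $e\in E$ gives
\[
\bar R(y,y')e=u^{e,y'}(y)-u^{e,y}(y').
\]
Take $y=f_a$ and $y'=f'_b$, apply $\iota_{f_a}\iota_{f'_b}$ to the first component, and sum
over $a$ and $b$. By \eqref{U} the right-hand side gives zero. For
$e=f_c\otimes f'_d\otimes w$ the left-hand side gives $\bar R(f_c,f'_d)w$. Taking also the
components in $W_1$ and $W_2$, we obtain
\begin{equation}\label{split}
\begin{gathered}
\bar R(\Y_1,\Y_2)=0,\\
\bar R(\Y_1,\Y_1)\subset\spn(K_1,K_3),\qquad \bar R(\Y_2,\Y_2)\subset\spn(K_2,K_3).
\end{gathered}
\end{equation}

Now consider the metric on a small ball. The parallel vector fields in $N$ are the
gradients of functions $y^1,\dots,y^6$, of which the first three belong to $\Y_1$. By
\eqref{split}, the curvature of the screen bundle $N^\perp/N$ is
\[
\sum_{a<b\le3}F_{ab}\,dy^a\wedge dy^b+\sum_{3<c<d}F_{cd}\,dy^c\wedge dy^d .
\]
The coefficients are sections of the bundle with fibre $\kk$. Modulo $K_3$ this bundle is
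trivial and flat, and $F_{ab}\equiv\phi_{ab}K_1$, $F_{cd}\equiv\phi_{cd}K_2$ with
real-analytic functions $\phi_{ab},\phi_{cd}$.

By the second Bianchi identity, $F_{ab}$ is parallel along the level sets of
$(y^1,y^2,y^3)$. It therefore commutes with the curvature of the screen bundle along them.
This means that $0=[F_{ab},F_{cd}]=\phi_{ab}\phi_{cd}K_3$. By analyticity, either all
$\phi_{ab}$ or all $\phi_{cd}$ vanish identically. So the image of $\pi(\h)$ in
$\kk/\R K_3$ has dimension at most one.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
For $y=(y_1,y_2)\in\Y$ with $y_1,y_2\ne0$, let $\hat y_i=y_i/|y_i|\in S^2$. Denote by
$\gamma_i$ and $\mathrm{vol}_i$ the pull-backs under $\hat y_i$ of the round metric and its
area form. Let $\alpha_i$ be the pull-back of a smooth non-closed one-form supported in a
small closed disc $\Delta\subset S^2$, and write $d\alpha_i=\phi_i\,\mathrm{vol}_i$. On the
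connected open set
\[
\mathcal B=\{y:\ y_1,y_2\ne0,\ (\hat y_1,\hat y_2)\notin\Delta\times\Delta\}
\]
we have $\alpha_1\wedge\alpha_2=0$. So the connection $A=\alpha_1K_1+\alpha_2K_2$ on
$\mathcal B$ has curvature
\[
F=\phi_1\mathrm{vol}_1\,K_1+\phi_2\mathrm{vol}_2\,K_2 .
\]
Its holonomy algebra surjects onto $\kk/\R K_3$, and hence equals $\kk$.

Let $J_i$ be the cross product with $\hat y_i$ on $\Y_i$. Define a symmetric $2$-tensor on
$\mathcal B$ with values in $\mathrm{End}(E)$ by
\[
S=-\phi_1\gamma_1\,(J_1\otimes1\otimes K_1)-\phi_2\gamma_2\,(1\otimes J_2\otimes K_2),
\]
acting as zero on the last three summands of $E$. Its values are self-adjoint and
trace-free. Let $q_a$ be a basis of $\Y$ with dual basis $n^a$ of $N$, and write
$F_{ab},S_{ab}$ for the components. We claim that
\begin{equation}\label{inU}
\big(q_a\mapsto(F_{ab}+S_{ab})z\big)\in U\qquad\text{for all $b$ and all $z\in E$.}
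\end{equation}
By symmetry it suffices to treat $q_b\in\Y_1$. Then the map vanishes on $\Y_2$ and has no
component in $W_2$, so only the third condition in \eqref{U} needs a check. Choose an
oriented orthonormal basis with $f_3=\hat y_1$. The condition then reduces to
$\sum_{a}\epsilon_{ab}f_a+J_1f_b=0$ for $a,b\in\{1,2\}$, where $\epsilon_{12}=1$. This
holds because $J_1f_1=f_2$ and $J_1f_2=-f_1$.

On $N\times E\times\mathcal B$, with coordinates $(x,z,y)$, put
\[
\vartheta=dz+Az,\qquad \vartheta_a=dx_a-\tfrac14\la S_{ab}z,z\ra dy^b,\qquad
\wt g=2\vartheta_a\,dy^a+\la\vartheta,\vartheta\ra .
\]
Let $T$ be the generator of the dilations of $(x,z,y)$. The tensors $A$ and $S$ are
dilation invariant and annihilate $T$. So $\mathcal L_T\wt g=2\wt g$, and
$\wt g(T,\cdot)=d\big(x_ay^a+\frac12\la z,z\ra\big)$ is closed. Hence $\wt g$ is a cone.

We claim that in the coframe $\vartheta_an^a+\vartheta+dy^aq_a$ its Levi-Civita connection
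is
\begin{equation}\label{LC}
A+n^a\wedge\psi_a+\chi,\qquad \psi_a=\tfrac12(F_{ab}+S_{ab})z\,dy^b ,
\end{equation}
where $\chi$ has values in $\Lambda^2N$. The torsion of $A+n^a\wedge\psi_a$ has no
$\Y$-component. Its $E$-component is $Fz+\psi_a\wedge dy^a=0$. Its $n^a$-component is
\[
d\vartheta_a-\la\psi_a\wedge\vartheta\ra=\tfrac12\la F_{ab}z,\vartheta\ra\wedge dy^b
\quad\text{modulo the forms }dy^b\wedge dy^c .
\]
The displayed term is cancelled by a $\Lambda^2N$-valued one-form, because $F_{ab}$ is skew
in $a,b$. So is the remainder, because alternation
$N\otimes\Lambda^2N\to\Lambda^2N\otimes N$ is an isomorphism. This proves the claim. By
\eqref{inU}, the connection form has values in $\g$.

Since $\g$ annihilates $N$ and maps $V$ into $N^\perp$, the Ricci tensor is the trace over
$E$ of $e\mapsto\wt R(e,\cdot)\,\cdot$. By \eqref{LC}, $\wt R(e,\cdot)$ has no
$\kk$-component, and $\wt R(e,q_b)q_a\equiv\frac12(F_{ab}+S_{ab})e$ modulo $N$. The only
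possibly non-zero Ricci components are therefore $\frac12\tr(F_{ab}+S_{ab})$, and these
vanish.

By Section~\ref{S22}, the quotient $M$ of $\{2x_ay^a+\la z,z\ra=0\}$ by the dilations is a
connected conformal manifold of signature $(p,q)$, and \eqref{LC} induces its normal
tractor connection. Hence $\h=\hol(M,c)\subset\g$. The null hypersurface fibres over
$\mathcal B$ with contractible fibres, and the connection on $N^\perp/N$ is the pull-back
of $A$. So $\pi(\h)=\kk$. By Proposition~\ref{P1}, no real-analytic metric has holonomy
algebra $\h$. By Theorem~\ref{T1}(a), no real-analytic conformal structure does either.
\qed

\section{Ambient extension without analyticity}

\subsection{Extension along invariant subspaces}
The following construction solves no partial differential equation, which is why it works
for smooth data.

\begin{prop}\label{P2}
Let $\h=\hol(M,c)$ preserve subspaces $N$ and $N'$, possibly equal, each of dimension at
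least $2$. Suppose that $R(N,V)N'=0$ for the tensors $R$ in \eqref{compl}, at all points of
an open dense set. Then $\h$ is the holonomy algebra of a smooth cone of signature
$(p+1,q+1)$.
\end{prop}

\begin{proof}
Let $\wh M_0\subset\wh M$ be the set where $X\notin N^\perp$ and $X\notin N'^\perp$. A
linear subspace of codimension at least $2$ meets the null cone in codimension at least
$2$. By Section~\ref{S21}, paths in $\wh M$ can therefore be approximated by paths in
$\wh M_0$. So $\wh M_0$ is connected and has holonomy algebra $\h$.

On $\wh M_0$ choose sections $\nu$ of $N$ and $\nu'$ of $N'$ with
$\la\nu,X\ra=\la\nu',X\ra=1$. On the given dense set put $\alpha=R(\nu,\theta)$ and
$\alpha'=R(\nu',\theta)$. The form $\alpha$ is determined by $\alpha\nu'=0$ and by
\[
\la\alpha(\xi)\theta(\xi_1),\theta(\xi_2)\ra=\la F(\xi_1,\xi_2)\nu,\theta(\xi)\ra .
\]
Hence it extends smoothly to $\wh M_0$. So does $\alpha'$, since the hypothesis is
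symmetric in $N$ and $N'$ by pair symmetry. Let $\zeta$ be the vector field with
$\theta(\zeta)=\nu-\nu'$. By continuity, $\alpha$ and $\alpha'$ have values in $\h$, and
\begin{equation}\label{al}
\begin{gathered}
\alpha X=\alpha'X=0,\qquad \alpha N'=\alpha'N=0,\\
\iota_\zeta F=\alpha-\alpha',\qquad \alpha\wedge\theta+F\nu=0 .
\end{gathered}
\end{equation}
The last equation is the Bianchi identity for $R$.

A subscript $r$ will denote pull-back by the time $r$ flow of $\zeta$, with fibres
identified by parallel transport along the flow lines. Then
$\partial_r\nabla_r=\alpha_r-\alpha'_r$ and $\partial_rX_r=\nu_r-\nu'_r$. Near
$\wh M_0\times\{0\}$ in $\wh M_0\times\R$ define
\[
\wt\nabla=\nabla+\int_0^\rho\alpha_r\,dr,\qquad T=X+\int_0^\rho\nu_r\,dr ,
\]
where $\wt\nabla$ is trivial in the $\rho$-direction. On the slice at height $\rho$ we have
\[
\wt\nabla=\nabla_\rho+\int_0^\rho\alpha'_r\,dr,\qquad T=X_\rho+\int_0^\rho\nu'_r\,dr .
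\]
Thus $\wt\nabla=\nabla_\rho$ on $N$, and $T\equiv X_\rho$ modulo $N'$. Also
$\alpha'_rX_\rho=\alpha'_r(X_\rho-X_r)$ has values in $N'$, because
$X_\rho-X_r\in N+N'$. So $\wt\nabla T\equiv\theta_\rho$ modulo $N'$ on the slice.

Let $\wt F$ be the curvature of $\wt\nabla$. The $d\rho$-component of $\wt FT$ is
$\alpha_\rho T=\alpha_\rho X_\rho=0$. For the component along the slices, \eqref{al} gives
\[
\partial_\rho(\wt FT)=(d^{\wt\nabla}\alpha_\rho)T+\wt F\nu_\rho
=\alpha_\rho\wedge\wt\nabla T+\wt F\nu_\rho=(\alpha\wedge\theta+F\nu)_\rho=0 .
\]
Since $FX=0$, we conclude that $\wt FT=0$. At $\rho=0$ the form
$\wt\nabla T=\theta+\nu\,d\rho$ is an isomorphism. By Section~\ref{S22} we obtain a cone on
a neighbourhood of $\wh M_0\times\{0\}$. Its holonomy algebra lies in $\h$, because
$\wt\nabla-\nabla$ has values in $\h$. It contains $\h$, by restriction to $\rho=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
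We use two classical facts.
\begin{enumerate}
\item[(I)] An irreducible subalgebra of $\so(r,s)$ that is spanned by the values of its
algebraic curvature tensors is the holonomy algebra of a metric \cite{Bry,Sch}.
\item[(II)] Let $\g\subset\mathfrak{gl}(Q)$ be irreducible. Its first prolongation
$\g^{(1)}$ is the space of symmetric maps $\Psi\colon Q\times Q\to Q$ with
$\Psi(l,\cdot)\in\g$ for all $l$. If $\g^{(1)}\ne0$, then either $Q=\K^k$ and $\g$ contains
$\mathfrak{sl}(k,\K)$ or $\mathfrak{sp}(k,\K)$, or $Q\oplus\g\oplus\g^{(1)}$ is a
$|1|$-graded simple Lie algebra \cite{KNag,Mat}.
\end{enumerate}
In the graded case of (II), the pairing $(\Psi,l)\mapsto\tr\Psi(l,\cdot)$ is a non-zero
multiple of the Killing form. So a trace-free $\Psi$ vanishes. The same is plainly true if
$Q=\K$.

Put $\h=\hol(M,c)$. If $\h$ preserves no non-zero totally null subspace, then $V$ is an
orthogonal sum of irreducible subspaces. The tensors in \eqref{compl} split accordingly, by
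\eqref{LL} and the Bianchi identity, and hence so does $\h$. By (I), $\h$ is the holonomy
algebra of a product metric.

In the remaining cases let $L_0$ be an invariant null line if there is one, and $L_0=0$
otherwise. We restrict to the open dense set where $X\notin L_0^\perp$ if $L_0\neq0$. The
values of $R$ map $V$ into $X^\perp$, and $L_0\cap X^\perp=0$. So they annihilate $L_0$, and
hence so does $\h$. Choose a minimal non-zero invariant subspace $Q=L/L_0$ of
$L_0^\perp/L_0$, and choose it totally null if $L_0=0$. In all cases $\dim L\ge2$, and $Q$
is either totally null or non-degenerate.

\emph{Suppose that $Q$ is totally null.} Then $R(L,L)=0$ by \eqref{LL}. For $v\in V$ the
map $(l,l')\mapsto R(l,v)l'$ is therefore symmetric. It induces an element $\Psi$ of the
first prolongation of the image of $\h$ in $\mathfrak{gl}(Q)$. The trace of
$\Psi(\cdot,l')$ is $\mathrm{Ric}(v,l')=0$. As $\h$ is not exceptional, (II) gives
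$\Psi=0$. So $R(L,V)L\subset L_0\cap X^\perp=0$, and Proposition~\ref{P2} applies with
$N=N'=L$.

\emph{Suppose that $Q$ is non-degenerate and $L\ne L_0^\perp$.} Then $L_0$ is a line,
$L\cap L^\perp=L_0$ and $\dim L^\perp\ge2$. For $l\in L$ and $l'\in L^\perp$, \eqref{LL} and
the Bianchi identity give
\[
R(l,v)l'=R(l',v)l\in L_0\cap X^\perp=0 .
\]
So Proposition~\ref{P2} applies with $N=L$ and $N'=L^\perp$.

\emph{Suppose that $Q=L_0^\perp/L_0$, with $L_0$ a line.} Then
$\h\subset\mathfrak l\ltimes Q$, where $\mathfrak l\subset\so(Q)$ is the irreducible image
of $\h$. The tensors $R$ annihilate $X$ and $L_0$, so they induce curvature tensors on $Q$
whose values span $\mathfrak l$. By (I), $\mathfrak l$ is the holonomy algebra of a metric
$g_0$.

The invariant subspace $\h\cap Q$ is $0$ or $Q$. In the first case $\h$ is conjugate to
$\mathfrak l$, because $H^1(\mathfrak l,Q)=0$ for a non-trivial irreducible representation
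of a reductive algebra. Then $\h$ is the holonomy algebra of $2\,du\,dv+g_0$. In the second
case take $2\,du\,dv+\phi\,du^2+g_0$, where $\phi$ is a function on the manifold of $g_0$
with non-zero Hessian. Its holonomy algebra lies in $\mathfrak l\ltimes Q$, projects onto
$\mathfrak l$ and meets $Q$ non-trivially. So it equals $\mathfrak l\ltimes Q=\h$. \qed

\begin{thebibliography}{99}
\bibitem{ADL} J.~Alt, A.~J. Di Scala and T.~Leistner, Conformal holonomy, symmetric spaces,
and skew symmetric torsion, \emph{Differential Geom. Appl.} 33 (2014), suppl.;
arXiv:1208.2191.
\bibitem{ALLN} I.~M. Anderson, T.~Leistner, A.~Lischewski and P.~Nurowski, \emph{Conformal
Walker metrics and linear Fefferman--Graham equations}, arXiv preprint, 2016.
\bibitem{Arm} S.~Armstrong, Definite signature conformal holonomy: a complete
classification, \emph{J. Geom. Phys.} 57 (2007).
\bibitem{BEG} T.~N. Bailey, M.~G. Eastwood and A.~R. Gover, Thomas's structure bundle for
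conformal, projective and related structures, \emph{Rocky Mountain J. Math.} 24 (1994).
\bibitem{Bry} R.~L. Bryant, Classical, exceptional, and exotic holonomies: a status report,
\emph{S\'emin. Congr.} 1, Soc. Math. France, 1996.
\bibitem{CG} A.~\v{C}ap and A.~R. Gover, Standard tractors and the conformal ambient metric
construction, \emph{Ann. Global Anal. Geom.} 24 (2003).
\bibitem{CGGH} A.~\v{C}ap, A.~R. Gover, C.~R. Graham and M.~Hammerl, Conformal holonomy
equals ambient holonomy, \emph{Pacific J. Math.} 285 (2016); arXiv:1504.00914.
\bibitem{FG} C.~Fefferman and C.~R. Graham, \emph{The Ambient Metric}, Ann. of Math. Stud.
178, Princeton University Press, 2012.
\bibitem{G1} A.~S. Galaev, \emph{Note on the holonomy groups of pseudo-Riemannian
manifolds}, arXiv:math/0406397.
\bibitem{G2} A.~S. Galaev, Holonomy classification of Lorentz--K\"ahler manifolds,
\emph{J. Geom. Anal.} 29 (2019).
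\bibitem{GL} A.~R. Gover and F.~Leitner, A sub-product construction of Poincar\'e--Einstein
metrics, \emph{Internat. J. Math.} 20 (2009).
\bibitem{H1} M.~Hammerl, \emph{A Berger criterion for conformal holonomy},
arXiv:2612.22576.
\bibitem{H2} M.~Hammerl, \emph{Ambient metrics with prescribed holonomy}, arXiv:2612.22578.
\bibitem{Kic} S.~Kichenassamy, On a conjecture of Fefferman and Graham, \emph{Adv. Math.}
184 (2004).
\bibitem{KNag} S.~Kobayashi and T.~Nagano, On filtered Lie algebras and geometric
structures I, III, \emph{J. Math. Mech.} 13 (1964) and 14 (1965).
\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry},
Vol.~I, Interscience, 1963.
\bibitem{LL} T.~Leistner and A.~Lischewski, The ambient obstruction tensor and conformal
holonomy, \emph{Pacific J. Math.} 290 (2017); arXiv:1511.07214.
\bibitem{Lei} F.~Leitner, Conformal Killing forms with normalisation condition,
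\emph{Rend. Circ. Mat. Palermo (2) Suppl.} 75 (2005).
\bibitem{Mat} Y.~Matsushima, Sur les alg\`ebres de Lie lin\'eaires semi-involutives,
\emph{Colloque de topologie de Strasbourg}, 1954.
\bibitem{Ritt} J.~F. Ritt, \emph{Differential Algebra}, Amer. Math. Soc. Colloq. Publ. 33,
1950.
\bibitem{Sch} L.~J. Schwachh\"ofer, Connections with irreducible holonomy representations,
\emph{Adv. Math.} 160 (2001).
\end{thebibliography}
\end{document}
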